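\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sign}{\mathop{\rm sign}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\arsinh}{\mathop{\rm arsinh}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{{\bf W}}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}[section]
\newtheorem{example}{\sc Example}[section]
\newtheorem{definition}{\sc Definition}[section]

\title{Exact widths of classes of Poisson integrals and of some classes of functions of small smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

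\begin{document}
\maketitle

{\bf Abstract.} The Kolmogorov and linear widths, in the uniform and integral metrics, of the classes of convolutions with the Poisson and Neumann kernels are found for all $q\in(0,1)$, all $\beta\in\R$ and all dimensions. Trigonometric polynomials always form an optimal subspace. Kushpel', Shevaldin, Stepanets, Serdyuk, Bodenchuk and others had proved this for small $q$ or for large dimension. The widths are also found for odd kernels with completely monotone coefficients, and for the classes of functions with a bounded Weyl or Riesz derivative of order $0<r<1$. The upper estimates come from Nikol'skii's theorem with Zastavnyi's condition $B_n^*$. The lower estimates come from a comparison of non-uniform partitions of the period with the uniform one.

\medskip
Keywords: Kolmogorov width, Nikol'skii's theorem, Poisson kernel, Neumann kernel, fractional derivative, Blaschke product, completely monotone sequence.

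\section{Introduction}

We write $L_p$, $1\le p\le\infty$, for the space of real $2\pi$-periodic functions with the usual norm $\|\cdot\|_p$ on $(-\pi,\pi)$, and $1/p+1/p'=1$. Put
$$
\widehat\varphi(k)=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(t)e^{-ikt}\,dt\,,\qquad
(\varphi*K)(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(x-t)K(t)\,dt\,.
$$
For $n\in\N$, let $\T_n$ be the $(2n-1)$-dimensional space of trigonometric polynomials of degree less than $n$, and let $E_n(f)_p$ be the distance in $L_p$ from $f$ to $\T_n$. Thus $E_1(f)_p$ is the distance to the constants. Let $H_p^n=\{\varphi:\|\varphi\|_p\le1,\ \varphi\perp\T_n\}$. A kernel $K\in L_1$ generates the class
$$
\W_p(K)=\{c+\varphi*K:\ c\in\R,\ \varphi\in H_p^1\}\,.
$$
We are interested in kernels of the form
\begin{equation}\label{K}
K(t)\sim2\sum_{k=1}^{\infty}\psi_k\cos\Big(kt-\frac{\beta\pi}{2}\Big)\,,\qquad\psi_k>0\,,\ \beta\in\R\,.
\end{equation}
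The choice $\psi_k=q^k$, $0<q<1$, gives the Poisson kernel $P_{q,\beta}$, and $\psi_k=q^k/k$ gives the Neumann kernel $N_{q,\beta}$. For $\psi_k=k^{-r}$ the class is denoted by $\W_p^{r,\beta}$.

The Kolmogorov, linear and Gelfand widths of a centrally symmetric set $W\subset L_p$ are
$$
d_N(W,L_p)=\inf_X\sup_{f\in W}\dist(f,X)_p\,,\qquad
\delta_N(W,L_p)=\inf_\Lambda\sup_{f\in W}\|f-\Lambda f\|_p\,,
$$
$$
d^N(W,L_p)=\inf_{l_1,\dots,l_N}\sup\{\|f\|_p:f\in W,\ l_1(f)=\dots=l_N(f)=0\}\,.
$$
Here $X$ runs over subspaces of dimension $N$, $\Lambda$ over bounded linear operators of rank at most $N$, and $l_j$ over bounded linear functionals. Finally, put
$$
s_n(t)=\sign(\cos nt)\,,\qquad M_n(K)=\|s_n*K\|_\infty\,.
$$
Since $s_n\in H^n_\infty$, the duality theorem (see \cite{Nik,Korn}) gives
\begin{equation}\label{dual}
M_n(K)\le\sup_{\varphi\in H_\infty^n}\|\varphi*K\|_\infty=\frac1{2\pi}E_n(K)_1\,.
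\end{equation}

\begin{definition}[Zastavnyi \cite{Z}]
A kernel $K\in L_1$ satisfies condition $B_n^*$ if, for some $T^*\in\T_n$, some $\varphi_*\in L_\infty$ and some integer $n_*\ge n$, we have almost everywhere
$$
|\varphi_*|\le1\,,\qquad\varphi_*\,(K-T^*)=|K-T^*|\,,\qquad\varphi_*(t+\pi/n_*)=-\varphi_*(t)\,.
$$
\end{definition}

\begin{theorem}[Nikol'skii \cite{Nik}; in this form, Zastavnyi \cite{Z}]\label{thNZ}
Under condition $B_n^*$, for $p=1$ and $p=\infty$,
$$
\sup_{f\in\W_p(K)}E_n(f)_p=\frac1{2\pi}E_n(K)_1=\frac1{2\pi}\|K-T^*\|_1\,.
$$
\end{theorem}

This theorem bounds the widths from above, and the question is whether another subspace can do better than $\T_n$. For the Bernoulli kernels and for kernels that do not increase the number of sign changes, none can (Tikhomirov, Makovoz, Subbotin, Ligun, Pinkus; see \cite{Pin,Korn}). The Poisson and Neumann kernels may increase the number of sign changes \cite{Kush,Bod}. For them sharp lower estimates have been obtained by Kushpel's method of interpolating splines, and only when $q$ is small or $n$ is large in terms of $q$ (see Remark~\ref{reHist}). The problem of finding optimal subspaces for such kernels is posed in Serdyuk's note \cite{Ser17}. We solve it for the Poisson and Neumann kernels with no restriction on the parameters.

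In condition $B_n^*$ the function $\varphi_*$ is chosen in advance and is not defined as the sign of $K-T^*$. One function therefore serves a whole cone of kernels, and a family of kernels can be treated through an integral representation of its coefficients. Our lower estimate for mixtures of kernels has a similar feature. Every step function $\sigma$ with values $\pm1$ and mean zero is $\sign\Re B(e^{it})$ for a finite Blaschke product $B$. The function $s_n$ corresponds to $B(z)=z^n$, and its shift by $\pi/n$ to the symmetry $B\mapsto-B$. For mixtures of kernels we test $\sigma*K$ against a measure that depends on $\sigma$ and $\beta$ but not on the coefficients $\psi_k$.

In \S\,\ref{secW} we add a second requirement to condition $B_n^*$ and show that the two together determine the widths. The main results are stated in \S\,\ref{secMain}. They concern the Poisson and Neumann kernels, odd kernels with completely monotone coefficients, and the classes $\W_p^{r,\beta}$ with $0<r<1$. Auxiliary statements are collected in \S\,\ref{secAux}, and the theorems of \S\,\ref{secMain} are proved in \S\,\ref{secProof}.

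\section{Widths of classes of convolutions}\label{secW}

\subsection{A theorem for kernels with condition $D_n$}

Let $\Sigma_n$ be the set of $2\pi$-periodic step functions with values $\pm1$, mean value zero and at most $2n$ jumps on a period. The next lemma is a standard application of Borsuk's theorem (cf.\ \cite{HR,Pin}). It needs no oscillation property of the kernel.

\begin{lemma}\label{leBorsuk}
Let $K\in L_1$, $n\in\N$, $1\le p\le\infty$ and $m_p=\inf_{\sigma\in\Sigma_n}E_1(\sigma*K)_p$. Then
$$
d_{2n}(\W_\infty(K),L_\infty)\ge m_\infty\,,\quad
d_{2n}(\W_{p'}(K),L_1)\ge m_p\,,\quad
d^{2n}(\W_\infty(K),L_p)\ge m_p\,.
$$
\end{lemma}

{\sc Proof.} For $\xi$ in the unit sphere of $\R^{2n+1}$, divide $[-\pi,\pi)$ into consecutive intervals of lengths $2\pi\xi_j^2$, and put $\sigma_\xi=\sign\xi_j$ on the $j$th interval. The number of jumps on a period is even, so it is at most $2n$. The maps $\xi\mapsto\sigma_\xi*K\in L_\infty$ and $\xi\mapsto\int\sigma_\xi f$, $f\in L_1$, are odd and continuous. By Borsuk's theorem, every odd continuous map of the sphere into $\R^{2n}$ has a zero. Note also that a subspace which approximates one of our classes with finite error contains the constants.

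1) Let $X\subset L_\infty$, $\dim X=2n$ and $1\in X$. For $1<s<\infty$, the operator $\Pi_s$ of best $L_s$-approximation from $X$ is odd and continuous. Choose $\xi_s$ so that $\sigma_{\xi_s}$ has mean zero and $\Pi_sf_s$ is a constant, where $f_s=\sigma_{\xi_s}*K$. These are $2n$ conditions. Then
$$
\dist(f_s,X)_\infty\ge(2\pi)^{-1/s}E_1(f_s)_s\,.
$$
Along a sequence $s\to\infty$ we have $\xi_s\to\xi$, $\sigma_\xi\in\Sigma_n$, and $f_s\to\sigma_\xi*K$ uniformly. The right-hand side tends to $E_1(\sigma_\xi*K)_\infty\ge m_\infty$.

2) Let $X\subset L_1$, $\dim X=2n$ and $1\in X$. Choose $\sigma=\sigma_\xi\perp X$. Both $\sigma$ and $\check\sigma(t)=\sigma(-t)$ belong to $\Sigma_n$, and
$$
\dist(\varphi*K,X)_1\ge\int_{-\pi}^{\pi}(\varphi*K)\,\sigma\,dx=\int_{-\pi}^{\pi}\varphi(-t)\,(\check\sigma*K)(t)\,dt\,.
$$
The supremum of the last integral over $\varphi\in H^1_{p'}$ equals $E_1(\check\sigma*K)_p\ge m_p$.

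3) If $l_1,\dots,l_{2n}$ all vanish on the constants, the supremum in the definition of $d^{2n}$ is infinite. Otherwise we may assume that $l_{2n}(1)=1$ and $l_j(1)=0$ for $j<2n$. Choose $\sigma\in\Sigma_n$ with $l_j(\sigma*K)=0$ for $j<2n$. The function $\sigma*K-l_{2n}(\sigma*K)$ is annihilated by all $l_j$ and has norm at least $m_p$. \qed

\begin{definition}
A kernel $K\in L_1$ satisfies condition $D_n$, $n\in\N$, if:\\
{\bf i)} it satisfies condition $B_n^*$ with $\varphi_*$ equal to a translate of $s_n$;\\
{\bf ii)} $E_1(\sigma*K)_\infty\ge M_n(K)$ for all $\sigma\in\Sigma_n$.
\end{definition}

This condition is preserved when $K(t)$ is replaced by $-K(t)$ or $K(-t)$. In \eqref{K} these changes replace $\beta$ by $\beta+2$ or $-\beta$.

\begin{theorem}\label{thD}
Let a kernel $K\in L_1$ of the form \eqref{K} satisfy condition $D_n$. Then for $p\in\{1,\infty\}$ and $N\in\{2n-1,2n\}$
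\begin{equation}\label{main}
d_N(\W_p(K),L_p)=\delta_N(\W_p(K),L_p)=\sup_{f\in\W_p(K)}E_n(f)_p=M_n(K)\,.
\end{equation}
\end{theorem}

{\sc Proof.} Since $\varphi_*\perp\T_n$, the number $\frac1{2\pi}\|K-T^*\|_1=\frac1{2\pi}\int\varphi_*K$ is a value of $s_n*K$. By Theorem~\ref{thNZ} and \eqref{dual} it equals $M_n(K)$, which gives the last equality in \eqref{main}. The operator
$$
\Lambda f(x)=\widehat f(0)+\sum_{0<|k|<n}\frac{\widehat{T^*}(k)}{\widehat K(k)}\,\widehat f(k)e^{ikx}
$$
has rank at most $2n-1$. For $f=c+\varphi*K$ we have $f-\Lambda f=\varphi*(K-T^*)$. Hence $d_{2n}\le d_N\le\delta_N\le M_n(K)$. Lemma~\ref{leBorsuk} and requirement ii) give $d_{2n}\ge M_n(K)$ in both metrics. \qed

\medskip
The classes $\W_\infty(K)$ consist of continuous functions, and the same proof works with $C$ in place of $L_\infty$.

\subsection{Examples of kernels with requirement i)}

\begin{remark}\label{reB}
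Requirement i) holds whenever there is equality in \eqref{dual}. Indeed, let $T^*$ be a polynomial of best $L_1$-approximation to $K$, let $x_0$ be a maximum point of $s_n*K$, and put $\varphi_*(t)=s_n(x_0-t)$. Then
$$
\int_{-\pi}^{\pi}\varphi_*(K-T^*)\,dt=2\pi M_n(K)=\|K-T^*\|_1\,,
$$
so $\varphi_*(K-T^*)=|K-T^*|$ almost everywhere. With condition $B_n^*$, nothing has to be known about the zeros of $K-T^*$.
\end{remark}

\begin{example}[Nagy \cite{Nagy}; see also \cite{Z}]\label{exNagy}
Let the sequence $\psi_k$ be convex and decrease to zero. Suppose that either $\beta$ is odd and $\sum\psi_k/k<\infty$, or $\beta$ is even and $\psi_k-3\psi_{k+1}+3\psi_{k+2}-\psi_{k+3}\ge0$ for all $k$. Then $K\in L_1$, requirement i) holds for all $n$, and
\begin{equation}\label{nagy}
M_n(K)=\frac4\pi\sum_{k=0}^\infty\frac{(-1)^{k(\beta+1)}\,\psi_{(2k+1)n}}{2k+1}\,.
\end{equation}
\end{example}

\begin{example}[Dzyadyk \cite{Dz}]\label{exDz}
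Let $\psi_k=k^{-r}$ and $\beta=r\in(0,1)$. Then
\begin{equation}\label{dz}
\frac1{2\pi}E_n(K)_1=\frac1{2\pi}\int_{-\pi}^{\pi}K(t)\sign(\sin nt)\,dt
=\frac{4\sin\frac{\pi r}2}{\pi n^r}\sum_{k=0}^\infty\frac1{(2k+1)^{r+1}}\,.
\end{equation}
The middle term is a value of $s_n*K$. Hence this number is $M_n(K)$, and i) holds for all $n$.
\end{example}

\section{Widths of classes with kernels of special form}\label{secMain}

\subsection{The case of the Poisson and Neumann kernels}

\begin{theorem}\label{thP}
Let $q\in(0,1)$, $\beta\in\R$, $n\in\N$ and $K=P_{q,\beta}$.\\
{\bf 1.} The kernel $K$ satisfies condition $D_n$, and equalities \eqref{main} hold with
\begin{equation}\label{MP}
M_n(K)=\frac2\pi\left(\cos\frac{\beta\pi}2\,\arcsin\frac{2q^n\cos\frac{\beta\pi}2}{1+q^{2n}}
+\sin\frac{\beta\pi}2\,\arsinh\frac{2q^n\sin\frac{\beta\pi}2}{1-q^{2n}}\right).
\end{equation}
{\bf 2.} For all $1\le p\le\infty$ and $N\in\{2n-1,2n\}$
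$$
d_N(\W_{p'}(K),L_1)=d^N(\W_\infty(K),L_p)=\sup_{f\in\W_{p'}(K)}E_n(f)_1=\|s_n*K\|_p\,.
$$
\end{theorem}

The number \eqref{MP} equals $\frac4\pi\arctan q^n$ for even $\beta$ and $\frac2\pi\ln\frac{1+q^n}{1-q^n}$ for odd $\beta$.

\begin{theorem}\label{thN}
Let $q\in(0,1)$, $\beta\in\R$, $n\in\N$ and $K=N_{q,\beta}$. Then $K$ satisfies condition $D_n$, and equalities \eqref{main} hold with
$$
M_n(K)=\frac4{\pi n}\max_{\theta\in\R}\sum_{k=0}^\infty\frac{q^{(2k+1)n}}{(2k+1)^2}\sin\Big((2k+1)\theta-\frac{\beta\pi}2\Big)\,.
$$
\end{theorem}

\begin{remark}\label{reHist}
For these kernels the last equality in \eqref{main} is known. For $\beta\in\Z$ it goes back to Krein, Nagy and Nikol'skii. For real $\beta$ it is due to Bushanskii and Shevaldin \cite{Sh92} for the Poisson kernel, and to Serdyuk \cite{Ser99} for the Neumann kernel (see the accounts in \cite{SB,Bod}). Our contribution is the lower estimate of the widths.

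The widths $d_{2n-1}$ and $d_{2n}$ in $C$, and $d_{2n-1}$ in $L_1$, had been found by the method of \cite{Kush} in two ranges.

1) For all $n$ and small $q$. If $\beta\in\Z$, the range is $q\le0.2$. For other $\beta$ it is $q\le0.196881$ for the Poisson kernel and $q\le0.193864$ for the Neumann kernel (Shevaldin \cite{Sh92}, Stepanets and Serdyuk \cite{SS}).

2) For all $q$ and $n\ge n_q$, where $n_q$ is an explicit threshold (Serdyuk and Bodenchuk \cite{SB,SB2}, Bodenchuk \cite{Bod}). An earlier non-effective result of Nguyen Thi Thieu Hoa is described in \cite{SB}.

Theorems~\ref{thP} and \ref{thN} remove both restrictions and also give $d_{2n}$ in $L_1$.
\end{remark}

\subsection{The case of completely monotone coefficients}

\begin{theorem}\label{thCM}
Let $\psi_k=\int_0^1q^k\,d\mu(q)$, $k\in\N$, where $\mu\ne0$ is a non-negative Borel measure on $(0,1)$, and let $\sum\psi_k/k<\infty$. If $\beta$ is an odd integer, then the kernel \eqref{K} satisfies condition $D_n$ for every $n\in\N$. Equalities \eqref{main} hold with $M_n(K)$ given by \eqref{nagy}.
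\end{theorem}

\begin{example}
By Bernstein's theorem, Theorem~\ref{thCM} applies to $\psi_k=\psi(k)$ whenever $\psi\not\equiv0$ is completely monotone on $(0,\infty)$ and $\sum\psi(k)/k<\infty$. Examples are the generalized Poisson kernels, $\psi_k=\exp(-ak^s)$ with $a>0$ and $0<s\le1$, and the kernels with $\psi_k=q^kk^{-r}$, $r\ge0$, or with $\psi_k=\ln^{-s}(k+1)$, $s>1$.
\end{example}

\subsection{The case of the classes $\W^{r,\beta}_p$, $0<r<1$}

\begin{theorem}\label{thW}
Let $0<r<1$, $n\in\N$, $p\in\{1,\infty\}$ and $N\in\{2n-1,2n\}$.\\
{\bf 1.} If $\beta\in\Z$, then
$$
d_N(\W_p^{r,\beta},L_p)=\delta_N(\W_p^{r,\beta},L_p)=\frac4{\pi n^r}\sum_{k=0}^\infty\frac{(-1)^{k(\beta+1)}}{(2k+1)^{r+1}}\,.
$$
{\bf 2.} If $\beta-r\in2\Z$ or $\beta+r\in2\Z$, then
$$
d_N(\W_p^{r,\beta},L_p)=\delta_N(\W_p^{r,\beta},L_p)=\frac{4\sin\frac{\pi r}2}{\pi n^r}\sum_{k=0}^\infty\frac1{(2k+1)^{r+1}}\,.
$$
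In both cases the kernel satisfies condition $D_n$, and $\T_n$ is an optimal subspace.
\end{theorem}

\begin{remark}
The value $\beta=0$ corresponds to the Riesz derivative and $\beta=r$ to the Weyl derivative. Thus no subspace of dimension $2n$ improves on Dzyadyk's constant \eqref{dz}. Lower estimates of the widths for fractional $r$ were obtained by Shevaldin \cite{Sh93a,Sh93b}. We know of no earlier determination of these widths for all $n$.
\end{remark}

\begin{remark}
We do not settle the remaining values of $\beta$ for $0<r<1$. Nor do our theorems cover the kernels with $\psi_k=1/\cosh kh$, for which the case of real $\beta$ and large $n$ is treated in \cite{SB3}.
\end{remark}

\section{Auxiliary statements}\label{secAux}

\subsection{Sign functions and Blaschke products}

The odd function $A(w)=\frac4\pi\arctan w$ maps the unit disc $\D$ conformally onto the strip $|\Re\zeta|<1$. If $A(w)=\frac2\pi(u+iv)$, then
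\begin{equation}\label{tan}
|w|^2=\frac{\cosh v-\cos u}{\cosh v+\cos u}\,,\qquad
\Re w=\frac{\sin u}{\cosh v+\cos u}\,,\qquad|u|<\frac\pi2\,.
\end{equation}
For $\varphi\in H_\infty^1$ put $F_\varphi(z)=2\sum_{k\ge1}\widehat\varphi(k)z^k$. Its real part is the Poisson integral of $\varphi$, so $|\Re F_\varphi|<1$ in $\D$. Hence
$$
F_\varphi=A\circ\omega_\varphi\,,\qquad\omega_\varphi:\D\to\D\ \text{ is analytic}\,,\qquad\omega_\varphi(0)=0\,.
$$
The Fourier series of $s_n$ and the Schwarz lemma give
\begin{equation}\label{schwarz}
\omega_{s_n}(z)=z^n\,;\qquad|\omega_\varphi(z)|\le|z|^n\quad\text{for }\varphi\in H_\infty^n\,.
\end{equation}
From now on $\alpha=e^{i\beta\pi/2}$. For the kernel \eqref{K},
\begin{equation}\label{conv}
(\varphi*K)(x)\sim\Re\Big(\bar\alpha\sum_{k=1}^\infty2\psi_k\widehat\varphi(k)e^{ikx}\Big)\,.
\end{equation}

The first assertion of the next lemma is a form of the classical exponential transform in Markov's moment problem \cite{KN}. For classes of bounded analytic functions, Blaschke products were used to compute widths by Fisher and Micchelli \cite{FM}.

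\begin{lemma}\label{leB}
Let $\sigma\in\Sigma_n$ have exactly $2m$ jumps, $1\le m\le n$. Then $B=\omega_\sigma$ is a Blaschke product of degree $m$. If $z_1,\dots,z_m\in\D$ are the roots of $B(z)=w$, $0<|w|<1$, counted with multiplicity, then
\begin{equation}\label{sum}
\sum_{j=1}^m\ln\frac1{|z_j|}=\ln\frac1{|w|}\,.
\end{equation}
If, moreover, $w$ is not a critical value of $B$, then $\sum_{j=1}^mw\,z_j'(w)/z_j(w)=1$.
\end{lemma}

{\sc Proof.} Let $\sigma$ have the jump $2\varepsilon_j$ at $t_j$. Then $\widehat\sigma(k)=(\pi ik)^{-1}\sum_j\varepsilon_je^{-ikt_j}$ for $k\ne0$, and therefore
$$
\frac{1+iB(z)}{1-iB(z)}=\exp\frac{\pi iF_\sigma(z)}2=\prod_{j=1}^{2m}(1-ze^{-it_j})^{-\varepsilon_j}\,.
$$
Exactly $m$ of the numbers $\varepsilon_j=\pm1$ are positive, so $B$ is rational of degree $m$. On the unit circle $\Re F_\sigma=\pm1$ away from the jumps, so $|B|=1$ there. As $B(0)=0$, it follows that
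$$
B(z)=cz\prod_{j=1}^{m-1}\frac{z-a_j}{1-\bar a_jz}\,,\qquad|c|=1\,,\ a_j\in\D\,.
$$
The polynomial $cz\prod(z-a_j)-w\prod(1-\bar a_jz)$ has leading coefficient $c$ and constant term $-w$. Hence $z_1\cdots z_m=(-1)^{m+1}w/c$. Taking moduli and logarithmic derivatives gives the two identities. \qed

\begin{lemma}\label{leMean}
Let $\sigma\in\Sigma_n$, $B=\omega_\sigma$, and let $\Phi$ be a continuous real function in $\D$.\\
{\bf 1.} If $\Phi$ is subharmonic and $0<\rho<1$, then
$$
\int_{-\pi}^{\pi}\Phi(B(\rho e^{it}))\,dt\ge\int_{-\pi}^{\pi}\Phi(\rho^ne^{int})\,dt\,.
$$
{\bf 2.} If $\Phi\ge0$ and $0<r<1$, then
$$
\int_0^\infty\!\!\int_{-\pi}^{\pi}\Phi(B(e^{-y+it}))\,y^{r-1}\,dt\,dy\ge
\int_0^\infty\!\!\int_{-\pi}^{\pi}\Phi(e^{n(-y+it)})\,y^{r-1}\,dt\,dy\,.
$$
\end{lemma}

{\sc Proof.} 1) Fix $\rho_1\in(\rho,1)$. In the disc $|\zeta|<\rho_1$ the function $\Phi(\zeta)$ is the sum of a harmonic function and a potential $\int\ln|\zeta-w|\,d\nu(w)$. Here $\nu\ge0$ is a finite measure in that disc, and it has no atoms because $\Phi$ is finite. Since $|B(z)|\le|z|$, the harmonic term contributes the same amount to both sides. For $w\ne0$, Jensen's formula and \eqref{sum} give
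$$
\frac1{2\pi}\int_{-\pi}^{\pi}\ln|B(\rho e^{it})-w|\,dt=\ln|w|+\sum_{j=1}^m\ln^+\frac\rho{|z_j|}
\ge\ln|w|+\ln^+\frac{\rho^m}{|w|}\,.
$$
The right-hand side is at least $\ln\max\{|w|,\rho^n\}$, which is the mean value of $\ln|\rho^ne^{int}-w|$. It remains to integrate with respect to $\nu$.

2) Put $y_j=\ln(1/|z_j|)$, $Y=\ln(1/|w|)$ and $p_j=wz_j'/z_j$. After the substitution $w=B(e^{-y+it})$ the left-hand side becomes the area integral over $\D$ of
$$
\Phi(w)\,|w|^{-2}\sum_{j=1}^my_j^{r-1}|p_j|^2\,.
$$
By Lemma~\ref{leB}, $\sum p_j=1$ and $\sum y_j=Y$. The Cauchy--Schwarz inequality and the concavity of $y^{1-r}$ yield
$$
\sum_{j=1}^my_j^{r-1}|p_j|^2\ge\Big(\sum_{j=1}^my_j^{1-r}\Big)^{-1}\ge m^{-r}Y^{r-1}\ge n^{-r}Y^{r-1}\,.
$$
For $B(z)=z^n$ we have $y_j=Y/n$ and $p_j=1/n$, and all three inequalities become equalities. \qed

\begin{remark}
Assertion 1 is a counterpart of Littlewood's subordination theorem \cite[Ch.~1]{Duren}, with the inequality reversed. A closely related extremal property of equally spaced poles, for sums of Cauchy kernels, was recently proved by Bezrukov \cite{Bez} in his solution of Chui's problem, and we claim no priority for assertion~1. Assertion~2 is a variant of the length--area method.
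\end{remark}

\subsection{A test measure}

Put $g(w)=w/(1-w^2)$ and $\Phi_\beta(w)=\Re\big(\bar\alpha A(w)\,\overline{g(\bar\alpha w)}\big)$. The measure in the following proof is built from two Clark measures of $B$ \cite{Clark}.

\begin{lemma}\label{leTest}
Let $\beta\in\Z$, and let $\psi_k$ and $\mu$ be as in Theorem~\ref{thCM}. Then for $\sigma\in\Sigma_n$ and $B=\omega_\sigma$
$$
E_1(\sigma*K)_\infty\ge J(B):=\int_0^1\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\Phi_\beta\big(B(\sqrt q\,e^{it})\big)\,dt\Big)\,d\mu(q)\,.
$$
Moreover, $J(z^n)=M_n(K)$.
\end{lemma}

{\sc Proof.} The functions $\Re\frac{\pm\alpha+B}{\pm\alpha-B}$ are positive and harmonic in $\D$ and equal $1$ at the origin. Hence they are Poisson integrals of probability measures $\nu_\pm$. The measure $\nu=(\nu_+-\nu_-)/2$ has total mass $0$ and total variation at most $1$. Its coefficients $\nu_k=\int e^{-ikt}\,d\nu(t)$ satisfy $\sum_{k\ge1}\nu_kz^k=g(\bar\alpha B(z))$.

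Since $\widehat\sigma(k)=O(1/k)$, the series \eqref{conv} for $\sigma*K$ converges absolutely. Therefore
$$
E_1(\sigma*K)_\infty\ge\int(\sigma*K)\,d\nu
=\int_0^1\Re\Big(\bar\alpha\sum_{k=1}^\infty2\widehat\sigma(k)\,\bar\nu_k\,q^k\Big)\,d\mu(q)\,.
$$
By Parseval's identity on the circle $|z|=\sqrt q$, the right-hand side is $J(B)$.

For $B(z)=z^n$ only the indices $k=(2j+1)n$ occur. For them $2\widehat\sigma(k)=\frac{4(-1)^j}{\pi(2j+1)}$ and $\bar\alpha\bar\nu_k=\alpha^{2j}=(-1)^{j\beta}$. So $J(z^n)$ is the sum in \eqref{nagy}. This formula applies, because $\psi_k\to0$ and the differences of $\psi_k$ in Example~\ref{exNagy} are integrals of $q^k(1-q)^s\ge0$, $s=1,2,3$. \qed

\subsection{An inequality for the exponential kernel}

\begin{lemma}\label{leStep}
Let $\lambda,l,l_0>0$, $|a|\le1$, $b=1-(1+a)e^{-\lambda l}$ and $h(s)=s/(e^{\lambda s}-1)$. Then
\begin{equation}\label{step}
lb\ge l\tanh\frac{\lambda l}2+h(l_0)\,\frac{b^2-a^2}2-\lambda\int_{l_0}^l(l-s)\,|h'(s)|\,ds\,.
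\end{equation}
\end{lemma}

{\sc Proof.} Put $\varkappa=e^{-\lambda l}$, $\tau=\tanh\frac{\lambda l}2=\frac{1-\varkappa}{1+\varkappa}$ and $d=b-a=(1+\varkappa)(\tau-a)$. Then
$$
-2\varkappa\le d\le2\,,\qquad a+b=\tau(2-d)\,,\qquad lb=l\tau+h(l)\,\tau d\,.
$$
For $v=(b^2-a^2)/2=\tau d-\tau d^2/2$ we obtain
$$
v^2=\tau^2d^2(1-d/2)^2\le\tau^2d^2(1+\varkappa)^2=\tau d^2(1-\varkappa^2)\le\tau d^2\,.
$$
Let $\Delta=h(l)-h(l_0)$ and $Q=lb-l\tau-h(l_0)v$. We estimate $Q$ in two ways:
$$
Q=\Delta v+\frac{h(l)}2\,\tau d^2\ge\Delta v+\frac{h(l)}2\,v^2\ge-\frac{\Delta^2}{2h(l)}\,,
$$
$$
Q=\tau\Big(\Delta d+\frac{h(l_0)}2\,d^2\Big)\ge-\frac{\Delta^2}{2h(l_0)}\,.
$$
Thus $Q\ge-\Delta^2/(2H)$, where $H=\max\{h(l),h(l_0)\}$.

The function $h$ decreases, and $-h'(s)/h(s)=\lambda+\lambda/(e^{\lambda s}-1)-1/s<\lambda$. Hence $|h(s)-h(l)|\le\lambda H|l-s|$ for $s$ between $l_0$ and $l$. For either order of $l_0$ and $l$ it follows that
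$$
\frac{\Delta^2}2=\int_{l_0}^l\big(h(s)-h(l)\big)\,|h'(s)|\,ds\le\lambda H\int_{l_0}^l(l-s)\,|h'(s)|\,ds\,.
$$
This proves \eqref{step}. \qed

\section{Proofs of the theorems}\label{secProof}

\subsection{Proof of Theorem~\ref{thP}}

The function $U(w)=\Re(\bar\alpha A(w))$ is odd and harmonic in $\D$. By \eqref{conv},
$$
(\varphi*K)(x)=U(\omega_\varphi(qe^{ix}))\,,\qquad(s_n*K)(x)=U(q^ne^{inx})\,.
$$
Let $1\le p<\infty$. If $\varphi\in H_\infty^n$, then by \eqref{schwarz} the function $\omega_\varphi(qz)$ is subordinate to $q^nz$. Littlewood's theorem, applied to the subharmonic function $|U|^p$, gives
\begin{equation}\label{up}
\|\varphi*K\|_p\le\|s_n*K\|_p\,,\qquad\varphi\in H_\infty^n\,.
\end{equation}
Now apply assertion 1 of Lemma~\ref{leMean} with $\Phi=|U-c|^p$, $c\in\R$. Since $s_n*K$ changes sign under the shift by $\pi/n$, we get
\begin{equation}\label{low}
\|\sigma*K-c\|_p\ge\|s_n*K-c\|_p\ge\|s_n*K\|_p\,,\qquad\sigma\in\Sigma_n\,.
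\end{equation}
Letting $p\to\infty$, we obtain \eqref{up} and \eqref{low} for $p=\infty$ as well. By Remark~\ref{reB}, condition $D_n$ holds, and Theorem~\ref{thD} gives \eqref{main}.

Let us compute $M_n(K)=\max\{U(w):|w|\le q^n\}$. Write $\alpha=C+iS$ and $\varkappa=(1-q^{2n})/(1+q^{2n})$. By \eqref{tan}, we must maximize $\frac2\pi(Cu+Sv)$ on the convex set $\varkappa\cosh v\le\cos u$, $|u|<\pi/2$. At the maximum point
$$
\sin u=tC\,,\qquad\varkappa\sinh v=tS\,,\qquad\varkappa\cosh v=\cos u
$$
for some $t>0$. Hence $t=\sqrt{1-\varkappa^2}=2q^n/(1+q^{2n})$, which gives \eqref{MP}.

In assertion 2 the lower estimates follow from \eqref{low} and Lemma~\ref{leBorsuk}. A function in $\W_\infty(K)$ that is orthogonal to $\T_n$ has the form $\varphi*K$ with $\varphi\in H_\infty^n$. So \eqref{up} gives the upper estimate of $d^{2n-1}$. Finally, for $f=c+\chi*K$ with $\chi\in H^1_{p'}$, duality and \eqref{up} give
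$$
E_n(f)_1=\sup_{\varphi\in H_\infty^n}\int_{-\pi}^{\pi}f(-x)\varphi(x)\,dx
=\sup_{\varphi\in H_\infty^n}\int_{-\pi}^{\pi}\chi(-t)(\varphi*K)(t)\,dt\le\|s_n*K\|_p\,.
$$
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thN}}

For $\varphi\in H_\infty^1$ consider the harmonic function
$$
U_\varphi(z)=\Re\Big(\bar\alpha\int_0^zF_\varphi(\zeta)\,\frac{d\zeta}\zeta\Big)\,,\qquad z\in\D\,.
$$
By \eqref{conv}, $(\varphi*K)(x)=U_\varphi(qe^{ix})$. The stated formula for $M_n(K)$ follows from the Fourier series of $\sign(\sin nt)$.

Let $\lambda^*=1/|\Re\alpha|\in[1,\infty]$. For $|\lambda|<\lambda^*$ put
$$
w(\lambda)=A^{-1}(\alpha\lambda)\,,\qquad Y(\lambda)=\ln\frac1{|w(\lambda)|}\,.
$$
The function $Y$ is even and has a logarithmic singularity at $0$. By \eqref{tan}, it decreases strictly from $+\infty$ to $0$ on $(0,\lambda^*)$. For $y>0$ let $\lambda_n(y)$ be the positive root of $Y(\lambda)=ny$. Put $y_0=\ln(1/q)$ and $\lambda_0=\lambda_n(y_0)$.

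1) We verify requirement i). Let $\varphi\in H_\infty^n$ and $S(y)=\max_xU_\varphi(e^{-y+ix})$. At $z=e^{-y+ix}$ we have
$$
\partial_xU_\varphi=-\Im(\bar\alpha F_\varphi(z))\,,\qquad\partial_yU_\varphi=-\Re(\bar\alpha F_\varphi(z))\,.
$$
A maximum point $z$ on the circle $|z|=e^{-y}$ is also a maximum point on the disc that it bounds. Hence $\bar\alpha F_\varphi(z)$ is a real number $\lambda\ge0$, that is, $\omega_\varphi(z)=w(\lambda)$. By \eqref{schwarz}, $\lambda\le\lambda_n(y)$, with equality for $\varphi=s_n$.

The function $S$ is locally Lipschitz, $S(+\infty)=0$, and $S'(y)=-\lambda$ wherever $S'$ exists. Therefore $S(y_0)\le\int_{y_0}^\infty\lambda_n(y)\,dy$, with equality for $\varphi=s_n$. Applying this to $\pm\varphi$, we obtain equality in \eqref{dual}, and hence i). We also obtain
\begin{equation}\label{area}
M_n(K)=\int_{y_0}^\infty\lambda_n(y)\,dy=\frac1{2n}\int_{-\lambda_0}^{\lambda_0}\big(Y(\lambda)-ny_0\big)\,d\lambda\,.
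\end{equation}

2) We verify requirement ii). Let $\sigma\in\Sigma_n$, and let $B=\omega_\sigma$ have degree $m\le n$. The roots of $B(z)=w(\lambda)$ can be enumerated as continuous functions $z_1(\lambda),\dots,z_m(\lambda)$ of the real parameter $\lambda\in(-\lambda^*,\lambda^*)$. Outside a finite set they are smooth and non-zero. The functions $y_j=\ln(1/|z_j|)$, $1\le j\le m$, are continuous with values in $(0,+\infty]$, and their sum is $Y$ by \eqref{sum}. In particular they are locally integrable. By \eqref{area},
$$
\sum_{j=1}^m\int_{-\lambda_0}^{\lambda_0}(y_j-y_0)\,d\lambda=\int_{-\lambda_0}^{\lambda_0}(Y-my_0)\,d\lambda\ge2nM_n(K)\,.
$$
Fix an index $j$ for which the integral on the left is at least $2M_n(K)$, and put
$$
V(\lambda)=U_\sigma(z_j(\lambda))+\lambda\,\big(y_j(\lambda)-y_0\big)\,.
$$
This function is continuous, also at $\lambda=0$, because $\lambda Y(\lambda)\to0$. Since $\bar\alpha F_\sigma(z_j(\lambda))=\lambda$, outside a finite set we have
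$$
\frac d{d\lambda}U_\sigma(z_j)=\lambda\Re\frac{z_j'}{z_j}=-\lambda y_j'\,,\qquad V'=y_j-y_0\,.
$$
Thus $V$ is a primitive of $y_j-y_0$, and $V(\lambda_0)-V(-\lambda_0)\ge2M_n(K)>0$.

Near both ends of $(-\lambda^*,\lambda^*)$ we have $y_j\le Y<y_0$, so $V$ decreases there. Hence $V(\lambda'')-V(\lambda')$ attains its maximum over all pairs $\lambda'\le\lambda''$. The maximum is positive, so at a maximizing pair $\lambda'<\lambda''$, and both points are local extrema of $V$. Near any point where $y_j\ne y_0$ the function $V$ is strictly monotone. Therefore $y_j(\lambda')=y_j(\lambda'')=y_0$.

So both $z_j(\lambda')$ and $z_j(\lambda'')$ lie on the circle $|z|=q$, and
$$
2E_1(\sigma*K)_\infty\ge U_\sigma(z_j(\lambda''))-U_\sigma(z_j(\lambda'))=V(\lambda'')-V(\lambda')\ge2M_n(K)\,.
$$
Condition $D_n$ holds, and Theorem~\ref{thD} applies. \qed

\subsection{Proof of Theorem~\ref{thCM}}

We may take $\beta=1$. Requirement i) holds by Example~\ref{exNagy}. With $w=i\zeta$ we have
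$$
\Phi_1(w)=\frac2\pi\Re\Big(\overline{g(\zeta)}\,\ln\frac{1+\zeta}{1-\zeta}\Big)\,.
$$
The Laplacian of this function is
$$
\frac{16}\pi\Re\frac{\overline{g'(\zeta)}}{1-\zeta^2}=\frac{16}{\pi|1-\zeta^2|^2}\,\Re\frac{1+\zeta^2}{1-\zeta^2}>0\,.
$$
Let $\sigma\in\Sigma_n$. Apply assertion 1 of Lemma~\ref{leMean} with $\rho=\sqrt q$ and integrate with respect to $\mu$. This gives $J(\omega_\sigma)\ge J(z^n)$, so requirement ii) follows from Lemma~\ref{leTest}. It remains to apply Theorem~\ref{thD}. \qed

\subsection{Proof of Theorem~\ref{thW}}

Requirement i) and the values of $M_n(K)$ are given in Examples~\ref{exNagy} and \ref{exDz}. By Theorem~\ref{thD}, it suffices to verify ii) for $\beta=1$, $\beta=0$ and $\beta=r$. Let $\sigma\in\Sigma_n$.

1) We have
$$
k^{-r}=\frac{2^r}{\Gamma(r)}\int_0^\infty e^{-2ky}\,y^{r-1}\,dy\,.
$$
This is a representation of the kind required in Theorem~\ref{thCM}, with $q=e^{-2y}$. The case $\beta=1$ follows at once.

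For $\beta=0$ write $\Phi_0=\Phi-\Re(Ag)$, where $\Phi=2\Re A\cdot\Re g$. The harmonic function $\Re(Ag)$ vanishes at the origin, so it contributes nothing to $J(\omega_\sigma)$. By \eqref{tan}, $\Re A(w)$ has the sign of $\Re w$. So does
$$
\Re g(w)=\frac{(1-|w|^2)\Re w}{|1-w^2|^2}\,.
$$
Hence $\Phi\ge0$, and assertion 2 of Lemma~\ref{leMean} gives $J(\omega_\sigma)\ge J(z^n)$. Requirement ii) follows from Lemma~\ref{leTest}.

2) Let $\beta=r$. We decompose the kernel into exponentials and compare each interval of constancy of $\sigma$ with the uniform partition of the same step. A comparison of this kind is familiar from chessboard estimates for quadratic energies \cite{GLL}. Here it carries the error term of Lemma~\ref{leStep}.

For $\lambda>0$ put
$$
f_\lambda(x)=\lambda\int_0^\infty e^{-\lambda t}\sigma(x-t)\,dt\,.
$$
Then $\widehat{f_\lambda}(k)=\lambda\widehat\sigma(k)/(\lambda+ik)$ and $|f_\lambda|\le1$. Since $\widehat\sigma(0)=0$, we also have $\|f_\lambda\|_\infty=O(\lambda)$ as $\lambda\to0$. Now $\widehat K(k)=(ik)^{-r}$ for $k\ne0$, so a comparison of Fourier coefficients gives
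\begin{equation}\label{mix}
(\sigma*K)(x)=\frac{\sin\pi r}\pi\int_0^\infty f_\lambda(x)\,\frac{d\lambda}{\lambda^{1+r}}\,.
\end{equation}

Let $\sigma$ take the value $\varepsilon_j$ between consecutive jumps $t_{j-1}$ and $t_j$, $1\le j\le2m$, where $t_{2m}=t_0+2\pi$ and $m\le n$. Put $l_j=t_j-t_{j-1}$, $b_j=b_j(\lambda)=\varepsilon_jf_\lambda(t_j)$ and $b_0=b_{2m}$. The equation $f_\lambda'=\lambda(\sigma-f_\lambda)$ shows that
\begin{equation}\label{rec}
b_j=1-(1+b_{j-1})e^{-\lambda l_j}\,.
\end{equation}
For the function $-\sign(\sin nt)$, all $l_j$ equal $\pi/n$ and all $b_j$ equal $\tanh\frac{\lambda\pi}{2n}$. Taking $x=0$ in \eqref{mix} for this function and using Example~\ref{exDz}, we find
\begin{equation}\label{MW}
M_n(K)=\frac{\sin\pi r}\pi\,c_r\Big(\frac\pi n\Big)^r\,,\qquad c_r=\int_0^\infty\tanh\frac x2\,\frac{dx}{x^{1+r}}\,.
\end{equation}

For general $\sigma$ we use the test measure with mass $\varepsilon_jl_j$ at $t_j$. Its total mass is $0$ and its total variation is $2\pi$. Hence
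\begin{equation}\label{test}
2\pi E_1(\sigma*K)_\infty\ge\frac{\sin\pi r}\pi\,I\,,\qquad
I=\int_0^\infty\sum_{j=1}^{2m}l_jb_j(\lambda)\,\frac{d\lambda}{\lambda^{1+r}}\,.
\end{equation}
Apply Lemma~\ref{leStep} to each step \eqref{rec} with $l_0=\pi/m$, and sum over $j$. The terms with $b_j^2-b_{j-1}^2$ cancel. We have $h'(s)=\eta'(\lambda s)$, where $\eta(x)=x/(e^x-1)$. Therefore
\begin{equation}\label{summed}
\sum_{j=1}^{2m}l_jb_j(\lambda)\ge\sum_{j=1}^{2m}\Big(l_j\tanh\frac{\lambda l_j}2-\lambda\int_{l_0}^{l_j}(l_j-s)\,|\eta'(\lambda s)|\,ds\Big)\,.
\end{equation}
The inequality $\tanh(x/2)\le x/2$ is equivalent to $1-\eta(x)\le\tanh(x/2)$. Since $\eta$ decreases and $\eta(+0)=1$, integration by parts gives
$$
\int_0^\infty|\eta'(\lambda s)|\,\frac{d\lambda}{\lambda^r}=rs^{r-1}\int_0^\infty\big(1-\eta(x)\big)\,\frac{dx}{x^{1+r}}\le r\,c_r\,s^{r-1}\,.
$$
Put $R_j=\int_{l_0}^{l_j}(l_j-s)s^{r-1}\,ds\ge0$. Integrating \eqref{summed} with the weight $\lambda^{-1-r}$, we obtain
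$$
I\ge c_r\sum_{j=1}^{2m}\big(l_j^{1+r}-rR_j\big)\,.
$$
By Taylor's formula,
$$
l_j^{1+r}=l_0^{1+r}+(1+r)\,l_0^r\,(l_j-l_0)+r(1+r)R_j\,.
$$
The linear terms add up to zero, because $\sum_{j=1}^{2m}l_j=2\pi=2ml_0$. Consequently
$$
I\ge2m\,c_r\,l_0^{1+r}=2\pi c_r\Big(\frac\pi m\Big)^r\ge2\pi c_r\Big(\frac\pi n\Big)^r\,.
$$
Together with \eqref{MW} and \eqref{test}, this gives $E_1(\sigma*K)_\infty\ge M_n(K)$, which is requirement ii). \qed

\begin{thebibliography}{99}

\bibitem{Z} V.~P.~Zastavnyi, Exact estimation of an approximation of some classes of differentiable functions by convolution operators, arXiv:1003.4973.

\bibitem{Nik} S.~M.~Nikol'skii, Approximation of functions by trigonometric polynomials in the mean, Izv. Akad. Nauk SSSR Ser. Mat. 10 (1946), 207--256.

\bibitem{Korn} N.~P.~Korneichuk, Exact Constants in Approximation Theory, Cambridge Univ. Press, 1991.

\bibitem{Pin} A.~Pinkus, $n$-Widths in Approximation Theory, Springer, 1985.

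\bibitem{Kush} A.~K.~Kushpel', Sharp estimates of the widths of convolution classes, Izv. Akad. Nauk SSSR Ser. Mat. 52:6 (1988), 1305--1322.

\bibitem{Bod} V.~V.~Bodenchuk, Lower bounds for Kolmogorov widths of classes of convolutions with Neumann kernel, arXiv:1312.6175.

\bibitem{Ser17} A.~S.~Serdyuk, On optimal subspaces for Kolmogorov widths of classes of $2\pi$-periodic analytic functions, Bull. Soc. Sci. Lettres \L\'od\'z 67:1 (2017), 45--48.

\bibitem{HR} C.~R.~Hobby, J.~R.~Rice, A moment problem in $L_1$ approximation, Proc. Amer. Math. Soc. 16 (1965), 665--670.

\bibitem{Nagy} B.~Sz.-Nagy, \"Uber gewisse Extremalfragen bei transformierten trigonometrischen Entwicklungen. I, Ber. Math.-Phys. Kl. S\"achs. Akad. Wiss. Leipzig 90 (1938), 103--134.

\bibitem{Dz} V.~K.~Dzyadyk, On best approximation in the class of periodic functions with a bounded $s$th derivative $(0<s<1)$, Izv. Akad. Nauk SSSR Ser. Mat. 17 (1953), 135--162.

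\bibitem{Sh92} V.~T.~Shevaldin, Widths of classes of convolutions with Poisson kernel, Mat. Zametki 51:6 (1992), 126--136.

\bibitem{Ser99} A.~S.~Serdyuk, Widths and best approximations for classes of convolutions of periodic functions, Ukr. Mat. Zh. 51:5 (1999), 674--687.

\bibitem{SB} A.~S.~Serdyuk, V.~V.~Bodenchuk, Exact values of Kolmogorov widths of classes of Poisson integrals, J. Approx. Theory 173 (2013), 89--109; arXiv:1212.3364.

\bibitem{SS} A.~I.~Stepanets, A.~S.~Serdyuk, Lower estimates of widths of convolution classes of periodic functions in the metrics of $C$ and $L$, Ukr. Mat. Zh. 47:8 (1995), 1112--1121.

\bibitem{SB2} A.~S.~Serdyuk, V.~V.~Bodenchuk, Lower bounds for Kolmogorov widths of classes of Poisson integrals, arXiv:1304.0650.

\bibitem{Sh93a} V.~T.~Shevaldin, Lower bounds for the widths of classes of periodic functions with a bounded fractional derivative, Mat. Zametki 53:2 (1993), 145--151.

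\bibitem{Sh93b} V.~T.~Shevaldin, Interpolating periodic splines and widths of classes of functions with a bounded noninteger derivative, Dokl. Akad. Nauk 328:3 (1993), 296--298.

\bibitem{SB3} A.~S.~Serdyuk, V.~V.~Bodenchuk, Exact values of Kolmogorov widths of classes of analytic functions, arXiv:1410.2966.

\bibitem{KN} M.~G.~Krein, A.~A.~Nudel'man, The Markov Moment Problem and Extremal Problems, Amer. Math. Soc., 1977.

\bibitem{FM} S.~D.~Fisher, C.~A.~Micchelli, The $n$-width of sets of analytic functions, Duke Math. J. 47 (1980), 789--801.

\bibitem{Duren} P.~L.~Duren, Theory of $H^p$ Spaces, Academic Press, 1970.

\bibitem{Bez} E.~Bezrukov, Proof of the generalized Chui conjecture, arXiv:2609.03134.

\bibitem{Clark} D.~N.~Clark, One dimensional perturbations of restricted shifts, J. Analyse Math. 25 (1972), 169--191.

\bibitem{GLL} A.~Giuliani, J.~L.~Lebowitz, E.~H.~Lieb, Ising models with long-range antiferromagnetic and short-range ferromagnetic interactions, Phys. Rev. B 74 (2006), 064420.

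\end{thebibliography}

\end{document}
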